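\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}

\begin{document}

\title{\bf Blow up profiles for the parabolic-elliptic Keller-Segel system in dimensions $N\geq3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify radial self-similar blow up profiles of the Keller-Segel system
$$
\partial_tu=\Delta u-\nabla\cdot(u\nabla v),\qquad -\Delta v=u,
$$
in $\real^N$. For $N\geq10$ the known explicit profile is the only non-constant one. For $3\leq N\leq9$ and each $n\geq1$ there is exactly one decreasing profile whose mass function meets that of the singular steady state $n$ times, and there are no other decreasing profiles. The $n$-th profile is non-degenerate and has exactly $n-1$ radial unstable directions besides time translation. For $N\geq4$ all non-constant radial profiles are decreasing, so the radial classification is complete. For $N=3$ we show that a non-monotone profile also exists. The proofs use barriers in the phase space of a quadratic dynamical system.
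\end{abstract}

\section{Introduction}

The subject of this paper is self-similar blow up for nonnegative radial solutions to
\begin{equation}\label{KS}
u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad -\Delta v=u,\qquad (x,t)\in\real^N\times(0,T),
\end{equation}
with $N\geq3$. This is the basic model of chemotactic aggregation and of overdamped gravitational collapse. We write $k:=N-2$ throughout. Backward self-similar solutions have the form
$$
u(x,t)=\frac{U(\xi)}{T-t},\qquad \xi=\frac{|x|}{\sqrt{T-t}}.
$$
In terms of $m(\xi)=\xi^{-N}\int_0^\xi U(\zeta)\zeta^{N-1}d\zeta$ one has $U=Nm+\xi m'$, and \eqref{KS} reduces to
\begin{equation}\label{ODE}
m''+\Big(\frac{N+1}{\xi}-\frac{\xi}{2}\Big)m'-m+m(Nm+\xi m')=0,\qquad m(0)=\frac{\alpha}{N},\quad m'(0)=0,
\end{equation}
where $\alpha=U(0)$. The differential equation has three well-known explicit solutions: the constant $U\equiv1$, the singular steady state $m=2/\xi^2$, and
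\begin{equation}\label{expl}
m_1(\xi)=\frac{4}{2k+\xi^2},\qquad U_1(\xi)=\frac{4k(2N+\xi^2)}{(2k+\xi^2)^2},\qquad \alpha_1:=U_1(0)=\frac{2N}{k}.
\end{equation}
Our problem is to determine all the other profiles.

\medskip

\noindent\textbf{Precedents.} Self-similar blow up in dimension three was obtained by Herrero, Medina and Vel\'azquez \cite{HMV}. Brenner, Constantin, Kadanoff, Schenkel and Venkataramani \cite{BCKSV} gave \eqref{expl}. On formal and numerical grounds they described, for $2<N<10$, a sequence of profiles with increasing numbers of unstable modes. Senba \cite{Se} proved that there are infinitely many profiles for $3\leq N\leq9$. Nguyen, Wang and Zhang \cite{NWZ} constructed an infinite family close to the singular steady state by matched asymptotics.

These solutions govern the blow up of general radial solutions. Giga, Mizoguchi and Senba \cite{GMS} showed that radial type I blow up at a single point is asymptotically self-similar. For radially decreasing solutions, Souplet and Winkler \cite{SW} estimated the final profile, and Chabi and Souplet \cite{CS} obtained self-similar asymptotics in the original variables. The stability of $U_1$ for $N=3$ is due to Glogi\'c and Sch\"orkhuber \cite{GS} in the radial class and to Li and Zhou \cite{LZ} without symmetry. Collot and Zhang \cite{CZ} studied stability of finite codimension for $N\geq3$, and Li, Sun and Zhang \cite{LSZ} the nonradial stability of an infinite family for $N=3$.

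The last paper, from September 2026, records that the classification of the profiles is open even in the radial class. For the analogous question about $u_t=\Delta u+u^p$ we refer to the non-existence theorem of Mizoguchi \cite{Mi} and to the countability and finiteness theorems of Pol\'a\v{c}ik and Quittner \cite{PQ}.

\medskip

\noindent\textbf{Main results.} We use the following terminology.

\begin{definition}
A \textbf{profile} is a solution to \eqref{ODE} on $[0,\infty)$ with $\alpha>0$ and $U\geq0$. It is a \textbf{good profile} if $m'<0$ on $(0,\infty)$. Its \textbf{order} is the number of zeros of $\xi^2m(\xi)-2$.
\end{definition}

No condition is imposed at infinity. Since $Nm(\xi)$ is the mean of $U$ over the ball of radius $\xi$, every non-constant profile with $U$ nonincreasing is good.

\begin{theorem}[Good profiles for $N$ large]\label{th.large}
If $N\geq10$, then $U_1$ is the only good profile.
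\end{theorem}

\begin{theorem}[Good profiles for $N$ small]\label{th.small}
Let $3\leq N\leq9$. For each $n\geq1$ there is exactly one good profile $U_n$ of order $n$, and there are no other good profiles. The values $\alpha_n=U_n(0)$ increase to infinity. Each $U_n$ is positive and strictly decreasing, and $\xi^2U_n(\xi)\to L_n\in(0,4k]$ as $\xi\to\infty$.
\end{theorem}

In similarity variables, the linearization of the radial flow at a good profile is
$$
\mathcal A\psi=\psi''+\Big(\frac{N+1}{\xi}-\frac{\xi}{2}+\xi m\Big)\psi'+(2Nm+\xi m'-1)\psi.
$$
This operator is self-adjoint with compact resolvent on the radial functions in $L^2(\real^{N+2})$ with weight $\exp(-\xi^2/4+\int_0^\xi\zeta m(\zeta)d\zeta)$. Let $\lambda_1>\lambda_2>\dots$ be its eigenvalues. A shift of the blow up time produces the eigenvalue $1$.

\begin{theorem}[Unstable directions]\label{th.spec}
For a good profile of order $n$, in any dimension $N\geq3$,
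$$
\lambda_1>\dots>\lambda_n=1>0>\lambda_{n+1}.
$$
\end{theorem}

Thus $U_1$ is the only linearly stable good profile. The case $n=1$ is included for completeness, and we make no claim of priority for it; see \cite{GMS,GS,CZ}. The last theorem deals with the monotonicity assumption.

\begin{theorem}[Non-monotone profiles]\label{th.nonmon}
(a) If $N\geq4$, every non-constant profile is good.

(b) If $N=3$, there is a positive profile with $U(0)<1$, increasing near $\xi=0$, for which $\xi^2U(\xi)$ has a finite positive limit as $\xi\to\infty$.
\end{theorem}

Hence the complete list of radial profiles is $\{1,U_1\}$ for $N\geq10$ and $\{1,U_1,U_2,\dots\}$ for $4\leq N\leq9$. For $N=3$ we obtain all the decreasing profiles, but we do not determine the number of non-monotone ones.

\medskip

\noindent\textbf{Blow up behavior of general solutions.} Let $3\leq N\leq9$, and let $u$ be a radially decreasing solution to \eqref{KS} with finite mass which blows up at time $T$. By \cite{CS}, there is a non-constant backward self-similar solution $\bar u$ such that $u=(1+o(1))\bar u$ as $(x,t)\to(0,T)$. The profile of $\bar u$ is nonincreasing, so it is one of the $U_n$. The singularity is therefore described by a single integer $n$, and $|x|^2u(x,T)\to L_n$ as $x\to0$. For $N\geq10$, whenever such asymptotics hold (see \cite{CS} for type I solutions), the profile must be $U_1$ and the limit is $4(N-2)$.

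\medskip

\noindent\textbf{The method.} We follow the approach of Iagar and S\'anchez \cite{IS} to the equation $u_t=(u^m)_{xx}+|x|^\sigma u$. They write the profile equation as a quadratic autonomous system in $\real^3$ with one monotone coordinate, confine its orbits by a chain of planes and surfaces, and conclude by shooting. To obtain uniqueness we apply a chain of barriers to the linearized flow as well. The use of the derivative with respect to the shooting parameter, and of its Wronskians with explicit test functions, comes from the work of Coffman \cite{Co} and Kwong \cite{Kw} on ground states.

\medskip

\noindent\textbf{Organization of the paper.} Section \ref{sec.local} introduces the phase space, and Section \ref{sec.good} describes the orbits of good profiles. Theorem \ref{th.large} is proved in Section \ref{sec.large}. Section \ref{sec.lin} treats the linearized flow and gives Theorem \ref{th.spec}. Theorems \ref{th.small} and \ref{th.nonmon} are proved in Sections \ref{sec.small} and \ref{sec.nonmon}. Some open problems close the paper.

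\section{The phase space. Local analysis}\label{sec.local}

Let $s=\ln\xi$, denote $d/ds$ by a dot, and set
$$
w=\xi^2m,\qquad X=w-2,\qquad Y=\frac{\dot w}{w},\qquad Z=\frac{\xi^2}{2}.
$$
Equation \eqref{ODE} becomes
\begin{equation}\label{weq}
\ddot w+(k+X-Z)\dot w+kwX=0,
\end{equation}
that is,
\begin{equation}\label{syst}
\left\{\begin{array}{l}\dot X=(X+2)Y,\\ \dot Y=-(k+Y)(X+Y)+ZY,\\ \dot Z=2Z.\end{array}\right.
\end{equation}
We shall use the identities
\begin{equation}\label{Uid}
\xi^2U=w(k+Y),\qquad \dot m=(Y-2)m,\qquad \frac{\dot U}{U}=\frac{ZY}{k+Y}-w,
\end{equation}
\begin{equation}\label{Ym}
\dot Y=Z\big[(1-2m)Y-2km\big]+(k+Y)(2-Y).
\end{equation}

\noindent\textbf{The point $P_0=(-2,2,0)$.} As a function of $Z$, $m$ solves
\begin{equation}\label{mZ}
2Zm_{ZZ}+(N+2-Z+2Zm)m_Z-m+Nm^2=0.
\end{equation}
The solution which is regular at $Z=0$ is analytic in $(Z,\alpha)$. It gives an orbit $l_\alpha$ leaving $P_0$, along which
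\begin{equation}\label{exp}
w=\frac{2\alpha}{N}Z+O(Z^2),\qquad Y=2-\frac{2(\alpha-1)}{N+2}Z+O(Z^2).
\end{equation}

\noindent\textbf{The strip $\{-k<Y<2\}$.} On $\{Y=-k\}$ we have $\dot Y=-kZ<0$. On $\{Y=2\}$ we have $\dot Y=2Z-Nw$, which vanishes only on the orbit $l_1$ of the constant profile. Thus for $\alpha\neq1$ both planes are met transversally. Since $\dot Y\leq ZY+2(k+Y)$ for $Y>0$, an orbit cannot escape to infinity at finite $s$ while $Y>-k$. So $l_\alpha$ contains a profile exactly when it never meets $\{Y=-k\}$, and then $U>0$.

For $\alpha>1$ the orbit starts in the strip $\{-k<Y<2\}$. Let $s_\alpha\leq\infty$ be its exit time. Good profiles correspond exactly to $\alpha>1$ with $s_\alpha=\infty$. In this case we also call $\alpha$ and $l_\alpha$ good.

\medskip

\noindent\textbf{Rotation around the $Z$ axis.} The $Z$ axis is the singular steady state, so $l_\alpha$ does not meet it. We have $\dot X=2Y$ on $\{X=0\}$ and $\dot Y=-kX$ on $\{Y=0\}$. Hence the zeros of $X$ and $Y$ are simple, and $l_\alpha$ visits the regions
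$$
\begin{array}{ll}
Q_4=\{X<0<Y\},& Q_1=\{X>0,\ Y>0\},\\[2pt] Q_2=\{Y<0<X\},& Q_3=\{X<0,\ Y<0\}
\end{array}
$$
in the cyclic order $Q_4,Q_1,Q_2,Q_3$. We call a zero of $X$ a \emph{crossing}, and a maximal interval on which $Y\neq0$ a \emph{leg}. For $\alpha>1$ let $\nu(\alpha)$ be the number of zeros of $Y$ in $(-\infty,s_\alpha)$. Finally, the function
$$
H(X,Y)=X-2\ln\Big(1+\frac X2\Big)+Y-k\ln\Big(1+\frac Yk\Big)
$$
is nonnegative and proper on $\{X>-2,\ Y>-k\}$, and
\begin{equation}\label{H}
\dot H=-Y^2\Big(1-\frac{Z}{k+Y}\Big).
\end{equation}

\begin{lemma}[The invariant plane $\{Z=0\}$]\label{lem.focus}
If $k\leq7$, then $\nu(\alpha)\to\infty$ as $\alpha\to\infty$.
\end{lemma}

\begin{proof}
In the variables $m/\alpha$ and $\alpha Z$, equation \eqref{mZ} depends analytically on $1/\alpha$ up to $1/\alpha=0$. So, after a shift in $s$, $l_\alpha$ converges on every half-line $(-\infty,s_0]$ to an orbit in $\{Z=0\}$ which leaves $P_0$ into the strip. The expansion \eqref{exp} is uniform in the variable $\alpha Z$. The limit orbit stays in the strip, since for $Z=0$ the line $Y=-k$ is invariant and $\dot Y<0$ on $Y=2$. By \eqref{H} and LaSalle's principle it tends to the origin. The eigenvalues there solve $\lambda^2+k\lambda+2k=0$, so the origin is a focus for $k<8$. Hence $Y$ has infinitely many simple zeros on the limit orbit.
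\end{proof}

\section{Barriers for the good orbits}\label{sec.good}

Put $V=2-X-2Y$ and, on each leg,
$$
\omega=\frac XY,\qquad \Lambda=k(1+\omega)-Z,\qquad W=\Lambda-V.
$$
The function $\omega$ tends to $-\infty$ at a finite left end of a leg and to $+\infty$ at a finite right end. The explicit orbit $l_{\alpha_1}$ is the curve $V=\Lambda=0$, on which $Y=2k/(k+Z)$. From \eqref{syst} we obtain
\begin{equation}\label{ids}
\begin{array}{ll}
\dot Y=-Y(\Lambda+X+Y)=-Y(W+2-Y),\quad & \dot\Lambda=(2+k\omega)\Lambda-k\omega V,\\[3pt]
\dot W=(2+k\omega-2Y)W+(2-Y)V, & \dot V=Y(V+2W),
\end{array}
\end{equation}
\begin{equation}\label{D}
D:=\dot\omega=2+\omega\Lambda+X(2+\omega)=w+\omega(1+\omega)(k+Y)-Z\omega.
\end{equation}
While $0<Y<2$, the linear system for $(V,W)$ has positive off-diagonal coefficients. A common sign of $V$ and $W$ is therefore preserved, and when they have a common sign
\begin{equation}\label{growth}
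\frac{d}{ds}\ln|YW|\geq Z-w-k-2.
\end{equation}
Near $P_0$, \eqref{exp} and \eqref{ids} give, for $\alpha>1$ and $\alpha\ne\alpha_1$,
\begin{equation}\label{VW0}
V\sim\frac{2k(\alpha-\alpha_1)}{N(N+2)}Z,\qquad W\sim\frac{(2-Y)V}{k+6}.
\end{equation}

\begin{lemma}\label{lem.V}
Let $\alpha>1$, $\alpha\neq\alpha_1$, and suppose that $V(s_0)\leq0$ for some $s_0<s_\alpha$. Then $Y>0$ on $[s_0,s_\alpha)$ and $s_\alpha<\infty$.
\end{lemma}

\begin{proof}
If $\alpha<\alpha_1$, then $V,W<0$ near $P_0$. If $\alpha>\alpha_1$, consider the first zero of $V$. Before it we have $X<2$, because $X<2-2Y$ and $X$ decreases where $Y<0$. If $Y\leq0$ at this zero, then $X=2$, $Y=0$ and $\dot V=4k>0$, which is impossible. So $Y>0$ and $W\leq0$ there, and $W\neq0$ since the orbit is not $l_{\alpha_1}$.

In both cases $V,W<0$ from then on, as long as $0<Y<2$. Then $\dot Y\geq-2Y$, so $Y$ stays positive up to $s_\alpha$. Suppose $s_\alpha=\infty$. If the decreasing function $m$ falls below $1/2$, then $Z-w=(1-2m)Z\to\infty$. In that case \eqref{growth} and \eqref{ids} give $\dot Y\to\infty$. Otherwise \eqref{Ym} gives $\dot Y\to-\infty$. Both are absurd.
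\end{proof}

\begin{lemma}\label{lem.Lambda}
Consider a leg of a profile which is contained in the strip. Then it contains exactly one crossing. If $V>0$ on the part of the leg where $\omega\geq0$, then $\Lambda>0$ on that part.
\end{lemma}

\begin{proof}
For $\omega<0$ we have $\dot Y/Y=Z-(k+Y)(1+\omega)\geq Z-N$. As $Y$ is bounded, $\omega$ cannot stay negative forever. The crossing is unique since $X$ is monotone on a leg.

Suppose $\Lambda\leq0$ at a point with $\omega\geq0$. By \eqref{ids}, on the rest of the leg $\Lambda<0$ and $\dot\Lambda\leq2\Lambda$. Then $\omega<Z/k$, so the leg never ends, and $\Lambda\to-\infty$. Since $X+Y<2$, we get $\dot Y/Y\to\infty$, a contradiction.
\end{proof}

\begin{proposition}\label{prop.good}
Let $l_\alpha$ be good and $\alpha\neq\alpha_1$. Then $\alpha>\alpha_1$ and:

(a) $V>0$ and $X<2$ everywhere, and $\Lambda>0$ wherever $\omega\geq0$.

(b) The first leg ends at a finite $s$. On it, $\Lambda>V>0$ and $\omega>-1$.

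(c) The order $n$ is finite, $n\geq2$, and there are $n$ legs. Up to the last crossing, $Z<k$ and $Z/w<k/2$.

(d) As $s\to\infty$ we have $\omega\to\infty$, $Y=O(1/Z)$ and $w\to w_\infty\in(0,4]$. Moreover $U'<0$ on $(0,\infty)$.

\noindent Part (d) also holds for $l_{\alpha_1}$, which has order one and a single leg.
\end{proposition}

\begin{proof}
The inequality $\alpha>\alpha_1$ and part (a) follow from \eqref{VW0} and the two lemmas. On the first leg $V,W>0$ by \eqref{VW0}, and $\Lambda>0$ gives $\omega>-1$. If this leg did not end, \eqref{growth} and $w<4$ would give $\dot Y\to-\infty$. This proves (b).

At a crossing $\Lambda=k-Z>0$. The crossings are simple and do not accumulate at $P_0$, so their number is finite. Since $Z/w=1/(2m)$ is increasing, (c) follows.

After the last crossing $\omega>Z/k-1$. Hence $|Y|\leq2k/(Z-k)$ for $Z>k$, and $\ln w$ converges. By \eqref{Uid}, $\dot U<0$ whenever $ZY\le kw$. This holds trivially if $Y\leq0$, and in $Q_4$ by (c). If $Y>0$ and $X\geq0$, part (a) gives $ZY<k(X+Y)<kw/2$. The statement about $l_{\alpha_1}$ follows from \eqref{expl}.
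\end{proof}

\section{Blow up profiles for $N$ large}\label{sec.large}

For $k=8$, the linearization of \eqref{weq} at $w=2$ has the solution $1-8/Z+8/Z^2$. The barrier below is a nonlinear deformation of the surface generated by its multiples.

\begin{proof}[Proof of Theorem \ref{th.large}]
Let $k\geq8$, and suppose that $l_\alpha\neq l_{\alpha_1}$ is good. By Proposition \ref{prop.good} it completes its first leg, passes through $Q_2$ and enters $Q_3$. Define a continuous function $S$ on these three stages by
$$
S=2X+2Y,\qquad S=2X,\qquad S=0,
$$
respectively, and set
$$
\Sigma=2S-\dot S,\qquad \tau=Z-S-k+6,\qquad g=\tau^2-4\tau-4,\qquad \Psi=gY-k\tau X.
$$
Then $\dot\tau=2(\tau+k-6)+\Sigma$ and $\dot Y=(\tau-6+S-X-Y)Y-kX$. At a point with $\Psi=0$ and $\tau\neq0$, substituting $kX=gY/\tau$ gives
\begin{equation}\label{Psi}
\dot\Psi=\frac Y\tau\Big[8(k-8)+(\tau^2+4)\Sigma+\tau g\,(S-X-2Y)\Big].
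\end{equation}

\noindent\textbf{Step 1. The first leg.} Here $\Lambda>V$, so
$$
\Sigma=2Y(\Lambda+2\omega+Y)>2Y(1+\omega)(2-Y)>0.
$$
The last term in the bracket of \eqref{Psi} is $\tau gX=g^2Y/k\geq0$. So the bracket is positive.

We claim that $\Psi<0$ wherever $\tau<0$. For $\tau<0$ this means $k\omega<\tau-4-4/\tau$. It holds near $P_0$, where $\omega\to-1$ and $\tau\to6-k$. It also holds at points with $\tau<0$ close to a zero of $\tau$ in the leg. At a first point of failure we would thus have $\tau<0$, $\Psi=0$ and $\dot\Psi\geq0$, contrary to \eqref{Psi}. The claim follows.

As $\omega\to\infty$ at the end of the leg, $\tau\geq0$ there. If $\tau=0$ there, then $\Psi=0$, and the left derivatives satisfy
$$
\dot\tau=2(k-6)+2(k+2)X>4,\qquad \dot\Psi=-kX(\dot\tau-4)<0.
$$
Slightly earlier we would have $\tau<0<\Psi$, against the claim. So $\tau>0$ and $\Psi<0$ at the end of the leg.

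\medskip

\noindent\textbf{Step 2. The region $Q_2$.} Now $\Sigma=4X+2w|Y|\geq4(X+|Y|)$, so $\tau$ stays positive. Since $\tau^2+4\geq4\tau$ and $g\geq-8$, the bracket in \eqref{Psi} is at least
$$
16\tau(X+|Y|)-8\tau(X+2|Y|)=8\tau X>0.
$$
If $\Psi=0$ at the crossing, then $g=0$ and the bracket is again positive. As $Y/\tau<0$, we get $\Psi<0$ up to and including the crossing.

\medskip

\noindent\textbf{Step 3. The region $Q_3$.} Here $\Sigma=0$ and $\tau>0$. At a zero of $\Psi$ we have $g=k\tau\omega>0$ and $S-X-2Y>0$. So $\Psi$ stays negative, that is, $k\omega<\tau-4-4/\tau$. Thus $\omega$ remains finite, the orbit never leaves $Q_3$, and $\Lambda<2$. By \eqref{ids}, $\dot Y/Y>-2+|X|$. Since $|X|$ is increasing, $Z|Y|\to\infty$. This contradicts Proposition \ref{prop.good}(d).
\end{proof}

\section{The linearized flow along a good orbit}\label{sec.lin}

Fix a good orbit of order $n$. By Theorem \ref{th.large}, either it is $l_{\alpha_1}$ or $k\leq7$. Put
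$$
p=\dot w=wY,\qquad f=wX,\qquad \phi=\partial_\alpha w,\qquad \rho=\exp\int_0^s(k+X-Z).
$$
Then $\phi\sim2Z/N$ near $P_0$, and
$$
\mathcal L\phi:=\ddot\phi+(k+X-Z)\dot\phi+\big(p+2k(1+X)\big)\phi=0.
$$
Both Theorem \ref{th.small} and Theorem \ref{th.spec} rest on the following result.

\begin{proposition}\label{prop.lin}
The function $\phi$ has exactly $n$ zeros. For large $s$ we have $p\phi<0$ and $\rho(|\phi|+|\dot\phi|)\geq c_0>0$.
\end{proposition}

We need two lemmas. Where $\omega<0$ we write $r=-\omega$ and
$$
q=2-kr(1-r),\qquad\hbox{so that}\qquad D=q+Zr+X(2-r).
$$
Note that $q\geq1/4$ for $k\leq7$.

\begin{lemma}\label{lem.D}
The smooth function $p\dot f-f\dot p$, which equals $p^2D$ on each leg, is positive.
\end{lemma}

\begin{proof}
On $l_{\alpha_1}$ we have $D=2Z/k$. Consider another good orbit. Where $Y=0$ the function equals $kf^2>0$. By \eqref{D}, $D>0$ if $\omega\leq-1$, at the crossings, and in $Q_1$. In $Q_2$ with $r\leq1$ we have $D\geq q>0$. At a zero of $D$,
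$$
\dot D=-2Z\omega+p(2+\omega).
$$
This is positive in $Q_4$ for $r\leq1$. As $D>0$ near $P_0$ by \eqref{exp}, $D$ does not vanish in $Q_4$. In $Q_3$ the same expression is negative. After a zero of $D$ in $Q_3$, $\omega$ would therefore decrease forever, contrary to Proposition \ref{prop.good}(d).
\end{proof}

The next lemma uses the first four rows of the following table. The last three rows are integer parts of quantities defined in the proof of Proposition \ref{prop.lin}.
$$
\begin{array}{c|ccccccc}
k&1&2&3&4&5&6&7\\ \hline
\bar Z&0.03&0.13&0.27&0.45&0.66&0.89&1.14\\
\bar X&1&0.58&2/5&1/3&1/4&1/7&3/40\\
\bar Y&1/2&1/2&1/2&1/2&2/5&1/4&1/7\\
\ell&4/5&1&3/2&2&2&2&2\\ \hline
d_1&28&135&240&175&132&281&0\\
d_2&15&51&71&39&229&956&2015\\
d_3&4&38&98&132&152&203&122
\end{array}
$$

\begin{lemma}\label{lem.size}
Let $n\geq3$, and let $s^*$ be the last crossing with $Y>0$. For $s\leq s^*$ the following hold.

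(a) In each passage through $Q_4$ after the first one, $\Lambda>-kr^2/2$ for $r\leq1$.

(b) $Z<k/2$ wherever $Y\leq0$, and $Z<\bar Z$ in $Q_1$.

(c) After the first leg, $|X|<\bar X$ and $Y>-\bar Y$.
\end{lemma}

\begin{proof}
(a) At a zero of $\Lambda+kr^2/2$ with $0<r\leq1$ we have $Z=k(1-r+r^2/2)$ and $D\leq2+kr^3/2$. Hence
$$
\frac{d}{ds}\Big(\Lambda+\frac{kr^2}{2}\Big)=k(1-r)D-2Z\leq-\frac{kr^2q}{2}<0.
$$
So if (a) failed, we would have $\Lambda\leq0$ at the next crossing, which is false.

(b) By (a), $Z<k/2$ at the point $r=1$ of the last passage through $Q_4$. This gives the first claim. In $Q_3$,
$$
D\leq2+k\omega+k\omega^2\leq(\sqrt2+\sqrt k\,\omega)^2,
$$
so a complete passage through $Q_3$ takes time at least $1/\sqrt{2k}$. In $Q_2$ we have $Z<k$ and $w<4$, so \eqref{weq} gives $\ddot X\geq-4kX$. A passage through $Q_2$ thus takes time at least $\pi/(4\sqrt k)$. Therefore, in $Q_1$ before $s^*$,
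$$
Z\leq\frac k2\exp\Big(-\frac{\sqrt2+\pi/2}{\sqrt k}\Big)<\bar Z.
$$

(c) The point $P_0$ lies below the plane $Y=\ell(\bar X-X)$. On this plane
$$
\dot Y+\ell\dot X=-\Big(2-\frac1\ell\Big)Y^2+\Big[Z+2\ell+(\ell-1)\bar X-k+\frac k\ell\Big]Y-k\bar X.
$$
For the tabulated values and $Z\leq\bar Z$, the square bracket is less than $2\sqrt{(2-1/\ell)k\bar X}$. So the right side is negative for $Y\geq0$, and the first leg ends with $X<\bar X$.

We also have $H(\bar X,0)<H(0,-\bar Y)$. For $k=1$ the two sides are $0.189\ldots$ and $0.193\ldots$, and for $k=2$ they are $0.070\ldots$ and $0.075\ldots$. For $k\geq3$,
$$
H(\bar X,0)<\frac{\bar X^2}{4}\leq\frac{\bar Y^2}{2k}<H(0,-\bar Y).
$$
As long as $Y\geq-\bar Y$ and $s\leq s^*$, part (b) and $Z<k$ give $Z\leq k+Y$, so $\dot H\leq0$. Hence $H<H(\bar X,0)$ and $Y>-\bar Y$ from the end of the first leg to $s^*$. Since $H(-\bar X,0)>H(\bar X,0)$, also $|X|<\bar X$.
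\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.lin}]
We derive a Riccati equation, and then bound its solution from below by a chain of barriers.

\medskip

\noindent\textbf{Step 1. The Riccati equation.} Let $F=2p+f$ and $\theta=F/(2Z)$. From \eqref{weq},
\begin{equation}\label{test}
\mathcal Lp=2Zp,\qquad \mathcal Lf=pF,\qquad \dot\theta=-\frac pZ(\Lambda+1+\omega).
\end{equation}
The Wronskians $A=\rho(\dot f\phi-f\dot\phi)$ and $B=\rho(\dot p\phi-p\dot\phi)$ tend to zero as $s\to-\infty$, and
\begin{equation}\label{AB}
\dot B=2Z\rho p\phi,\qquad \dot A=\theta\dot B,\qquad pA-fB=\rho\,(p\dot f-f\dot p)\,\phi.
\end{equation}
Near $P_0$ we have $\dot B>0$ and $\dot\theta<0$, so $B>0$ and $A>\theta B$. As long as $B>0$, the function $\chi=2ZA/B$ solves
\begin{equation}\label{Ric}
\dot\chi=2\chi+\frac{(F-\chi)(\chi-2Z\omega)}{D},\qquad \chi>F\ \hbox{ near }P_0.
\end{equation}
By Lemma \ref{lem.D} the coefficients of \eqref{Ric} are smooth also at the zeros of $Y$, and the coefficient of $\chi^2$ is nonpositive.

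For constants $a,c$, the function $ap+cf$ is a subsolution of \eqref{Ric} exactly where $p\,J(a,c)\geq0$, with
\begin{equation}\label{J}
\begin{split}
J(a,c)={}&\big[a(w+\Lambda)+2c(\omega-1-X)\big]D\\
&+\big[2-a+(1-c)\omega\big](ap+cf-2Z\omega).
\end{split}
\end{equation}
We use $F=2p+f$ up to the first crossing. Between two consecutive crossings with $Y>0$ we use
\begin{equation}\label{chain}
\begin{array}{c|c|c|c|c}
Q_1&Q_2&Q_3&Q_4,\ r\geq\frac{2}{k+2}&Q_4,\ r\leq\frac{2}{k+2}\\[2pt] \hline
2p+kf&-2p+kf&-2p-\frac k2f&p-\frac k2f&2p+f
\end{array}
\end{equation}
After the last crossing with $Y>0$ we use $F$ if $n$ is odd. If $n$ is even we use $2p+2f$ in $Q_1$, $2f$ in $Q_2$, and $0$ in $Q_3$. The resulting function $\chi_0$ is continuous and nonnegative. Steps 2--7 show that it is a subsolution.

\medskip

\noindent\textbf{Step 2. The barriers $F$ and $0$.} We have $J(2,1)=2(\Lambda+1+\omega)D$. This is positive on the first leg and in $Q_1$. In later passages through $Q_4$ with $r\leq2/(k+2)$, Lemma \ref{lem.size}(a) gives $\Lambda+1+\omega>1-r-kr^2/2>0$. In $Q_3$ we have $J(0,0)=-2Z\omega(2+\omega)<0$, as required since $p<0$.

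\medskip

\noindent\textbf{Step 3. The barriers in $Q_1$.} Here $\Lambda>0$ and $D\geq w$. The inequality $V>0$ gives $2\omega-X>X(1+\omega)$, $X<\omega$ and $p\leq2$. Hence
$$
\tfrac12J(2,2)=(\Lambda+2\omega-X)D-wX(1+\omega)+Z\omega^2>0.
$$
In \eqref{chain} we also have $Z<\bar Z<\min\{2,k\}$. Then
$$
w+\Lambda+k(\omega-1-X)=2-Z+2k\omega-(k-1)X\geq(k+1)\omega.
$$
Using $f\leq2\omega$ and $D\geq2+(k-Z)\omega$, we obtain
$$
\tfrac12J(2,k)\geq(k+1)\omega D-(k-1)\omega\big(2+(k-Z)\omega\big)>0.
$$

\noindent\textbf{Step 4. The barrier $2f$ in $Q_2$.} Here $0<X<2$ and $-\tfrac12J(0,2)=Zr(r+2X)+E$, where
$$
E=2(1+r)q+2X(q-r^2)+X^2(2-3r).
$$
For $r\leq2/3$ we have $q-r^2\geq2-7r+6r^2\geq-1/24$, so $E\geq1/2-1/6$. For $r\geq2/3$, $E$ is concave in $X$ and positive at $X=0$, so it suffices to take $X=2$. On $[2/3,1]$, $k\leq7$ gives $E\geq20-50r+24r^2+14r^3$. This cubic is increasing there and equals $40/27$ at $r=2/3$. For $r\geq1$, $k\geq1$ gives $E\geq20-14r+2r^3>5$.

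\medskip

\noindent\textbf{Step 5. The barrier $-2p+kf$ in $Q_2$.} Put $\eta=|Y|$, $\Xi=Z/w$ and $K=k+1-\Xi$. By Lemma \ref{lem.size}, $\eta\leq\bar Y$ and $\Xi\leq k/4$. Since $X=\eta r$ and $Z\geq2\Xi$,
$$
-\frac{J(-2,k)}{w}\geq2K\big(q+2\Xi r+\eta r(2-r)\big)-\big(4+(k-1)r\big)\big(\eta(2+kr)+2\Xi r\big).
$$
The right side equals $a_0+a_1r+a_2r^2$, with
$$
\begin{array}{l}
a_0=4K-8\eta,\\[2pt]
a_1=2K(2\Xi+2\eta-k)-(6k-2)\eta-8\Xi,\\[2pt]
a_2=2K(k-\eta)-(k-1)(k\eta+2\Xi).
\end{array}
$$
It is concave in $\Xi$. It is decreasing in $\eta$, the coefficient of $\eta$ being at most $-8+4r-2r^2$. So it suffices to take $\eta=\bar Y$ and $\Xi\in\{0,k/4\}$. In both cases $a_0>0$, and the values of $4a_0a_2-a_1^2$ are $d_1$ and $d_2$, which are nonnegative. In the borderline case $k=7$, $\Xi=0$, the polynomial is $\frac67(6-11r)^2$. Hence $J(-2,k)\leq0$.

\medskip

\noindent\textbf{Step 6. The barrier $-2p-kf/2$ in $Q_3$.} Now $\eta=|Y|\leq1/2$, $w<2$ and $Z<k/2$. We have
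$$
-J\big(-2,-\tfrac k2\big)=MD-\Big[4+\big(1+\tfrac k2\big)\omega\Big]\Big[w\eta\big(2+\tfrac k2\omega\big)-2Z\omega\Big],
$$
where $M=4+k-2Z+3k\omega+(k-2)\eta\omega$. The factor $M$ is at least the first square bracket. By \eqref{D}, $D\geq w+k\omega/2-Z\omega$, so $D$ is at least the second one. As $D>0$, we get $J(-2,-k/2)\leq0$.

\medskip

\noindent\textbf{Step 7. The barrier $p-kf/2$ in $Q_4$.} Here $\Xi=Z/w<k/2$ and $|X|<\bar X\leq2/(k+1)$. We have
$$
\begin{aligned}
\frac{J(1,-k/2)}{w}={}&(k+1-\Xi)\big(q-|X|(2-r)+\Xi wr\big)\\
&-\Big(\big(1+\tfrac k2\big)r-1\Big)\Big(\frac{|X|}{r}\big(1+\tfrac k2r\big)+2\Xi r\Big).
\end{aligned}
$$
For fixed $X$ and $r$ this is concave in $\Xi$, so we check the endpoints, using $1/r\geq2-r$. For $\Xi=k/2$ it equals
$$
k+2+kr-|X|\Big(k+3-\frac1r+\frac{(k+2)(k-1)}{2}r\Big),
$$
which is at least $k+2+kr-(k+1)|X|(1+kr/2)\geq k$. For $\Xi=0$ it equals
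$$
(k+1)q-|X|\Big(2k+3-\frac1r+\frac{k^2-2k-4}{4}r\Big),
$$
which is at least $(k+1)q-|X|\big(2k+1+k(k-2)r/4\big)$. This last expression is affine in $|X|$ and positive for $X=0$. For $|X|=\bar X$ it is $b_0+b_1r+b_2r^2$, with
$$
b_0=2k+2-(2k+1)\bar X,\qquad b_2=k(k+1),\qquad b_1=-b_2-\tfrac14k(k-2)\bar X.
$$
It is positive because $d_3=4b_0b_2-b_1^2>0$.

\medskip

\noindent\textbf{Step 8. End of the proof.} By comparison, $\chi>\chi_0\geq0$ as long as $B>0$. By \eqref{Ric}, $\chi$ is also bounded above on bounded intervals. By Lemma \ref{lem.D}, $A$ and $B$ cannot vanish together. Hence $B>0$ and $\chi>\chi_0$ on $\real$.

By \eqref{AB}, $\phi\neq0$ at the zeros of $Y$, and on each leg $p\phi$ has the sign of $A/B-\omega$. This difference is positive at the beginning of a leg. At any of its zeros $\dot A=\dot B=0$, so its derivative is $-D<0$. Thus each leg contains at most one zero of $\phi$. Each leg other than the last contains one, since $\omega\to\infty$ at its end.

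After the last crossing $\chi>F$, that is, $A/B>\theta$; for $n$ even this holds because $F<0$ in $Q_3$. If $p\phi$ stayed positive there, $A/B$ would decrease by \eqref{AB} while $\omega\to\infty$, a contradiction. So $\phi$ has exactly $n$ zeros, and $p\phi<0$ after the last one.

For $n$ odd, $A-\theta B$ is eventually positive, with derivative $-\dot\theta B>0$. For $n$ even, $A$ is positive, and eventually $\dot A=\rho p\phi F>0$. Since $\theta$ is bounded, $|A|+|B|$ is bounded away from zero for large $s$ in both cases. Finally, $p,\dot p,f,\dot f$ are bounded by Proposition \ref{prop.good}(d) and \eqref{weq}. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.spec}]
The equation $\mathcal A\psi=\lambda\psi$ is equivalent to $\mathcal L(\xi^2\psi)=2\lambda Z\xi^2\psi$. We use Sturm oscillation theory \cite[Section 14]{We}: the $j$-th eigenfunction has $j-1$ zeros in $(0,\infty)$, and the number of positive eigenvalues equals the number of zeros of the regular solution to $\mathcal A\psi=0$.

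This solution is $\phi/\xi^2$, so there are exactly $n$ positive eigenvalues. Since $\ln\rho=-Z/2+O(s)$, Proposition \ref{prop.lin} gives $\int^\infty\rho(\phi^2+\dot\phi^2)\,ds=\infty$. Thus $\phi/\xi^2$ is not in the weighted space $H^1$, and $0$ is not an eigenvalue. By \eqref{test}, $p/\xi^2$ is an eigenfunction with eigenvalue $1$. It has $n-1$ zeros, so $\lambda_n=1$.
\end{proof}

\section{Blow up profiles for $N$ small}\label{sec.small}

Let $k\leq7$. We show that $\nu$ increases by exactly one across each good value.

\begin{lemma}\label{lem.jump}
Let $\bar\alpha$ be good of order $n$, and let $\alpha>\alpha_1$, $\alpha\neq\bar\alpha$, be sufficiently close to $\bar\alpha$. Then $\alpha$ is not good. Moreover $\nu(\alpha)=n-1$ if $\alpha<\bar\alpha$, and $\nu(\alpha)=n$ if $\alpha>\bar\alpha$.
\end{lemma}

\begin{proof}
Let $\bar w,\bar p,\phi$ refer to $\bar\alpha$, and $w,p,X,Y$ to $\alpha$. There are arbitrarily large $s_0$ at which $\dot\phi/\phi>Z/2$. Otherwise $|\phi|=O(e^{Z/4})$, and Proposition \ref{prop.lin} would give $|\dot\phi|\geq e^{Z/3}$ for large $s$. These two bounds are incompatible.

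Fix such a large $s_0$ and let $h=w-\bar w$. For $\alpha$ close to $\bar\alpha$ we have $s_\alpha>s_0$, and $Y$ has $n-1$ zeros before $s_0$. At $s_0$ we have $p\bar p>0$ and $\dot h/h>Z/2$, and $h\bar p$ has the sign of $\bar\alpha-\alpha$. The quotient $R=\dot h/h$ satisfies
$$
\dot R=-R^2+(Z-k-X)R-\bar p-k(w+\bar w-2).
$$
If $0<w\leq5$ and $R=Z/2$, then $\dot R=Z^2/4+O(Z)>Z$. So, while $0<w\leq5$, we have $R>Z/2$. Then $h$ and $\dot h$ keep their sign, and $|h|$ grows at least like $e^{Z/4}$. In particular, $0<w\leq5$ cannot hold forever, and $\alpha$ is not good.

Let $\alpha<\bar\alpha$. Then $p=\bar p+\dot h$ keeps its sign until either $s=s_\alpha$ or $w=5$. In the second case $Y>0$ and $V<0$, so $Y>0$ up to $s_\alpha$ by Lemma \ref{lem.V}. Hence $\nu(\alpha)=n-1$.

Let $\alpha>\bar\alpha$. As long as $p$ keeps its sign, $|p|<|\bar p|=O(1/Z)$. Since $s_0$ is large, $w$ then stays close to $\bar w(\infty)\in(0,4]$, and $|Y|<1$. This cannot last forever, so $Y$ has an $n$-th zero before $s_\alpha$. A further zero would require $\omega$ to run from $-\infty$ to $+\infty$. But at a point of the strip with $\omega=1$ we have $X=Y<2$, and so $D=2+2k-Z+3X<0$ for large $Z$. Hence $\nu(\alpha)=n$.
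\end{proof}

\begin{proof}[Proof of Theorem \ref{th.small}]
Exits from the strip are transversal and the zeros of $Y$ are simple. So the values $\alpha>1$ which are not good form an open set, on which $\nu$ is locally constant. The good values form a closed subset of $[\alpha_1,\infty)$, which is discrete by Lemma \ref{lem.jump}. List them as $\alpha_1<\alpha_2<\dots$.

The first has order one. If $\alpha_j$ has order $j$, Lemma \ref{lem.jump} gives $\nu=j$ to the right of $\alpha_j$, up to the next good value. Such a value $\alpha_{j+1}$ exists by Lemma \ref{lem.focus}, and Lemma \ref{lem.jump} shows that its order is $j+1$. The sequence is infinite and has no finite accumulation point, so $\alpha_n\to\infty$. The other statements follow from Proposition \ref{prop.good}(d) and \eqref{Uid}, with $L_n=kw_\infty$.
\end{proof}

\section{Non-monotone profiles}\label{sec.nonmon}

A non-constant profile which is not good has points with $b:=Y-2>0$. By \eqref{Ym},
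\begin{equation}\label{b}
\dot b=2Z(1-Nm)+b\big((1-2m)Z-N-b\big),\qquad \dot m=bm.
\end{equation}

\begin{lemma}\label{lem.return}
No orbit $l_\alpha$ has $b>0$ for all large $s$.
\end{lemma}

\begin{proof}
Suppose the contrary, so that $m$ eventually increases. If $m\leq1/N$ for all large $s$, then $\dot b\geq b(kZ/N-N-b)$. This gives $b\geq1$ eventually and $m\to\infty$, which is absurd. So eventually $Nm\geq1+\varepsilon$ for some $\varepsilon>0$, and
$$
\dot b\leq Z\big((1-2m)b-2\varepsilon\big).
$$
If $b\leq\varepsilon$ at some such time, then $b$ reaches zero. Otherwise $m$ exceeds $1/2$, and again $b$ reaches zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.nonmon}(a)]
Let $k\geq2$, and suppose that a non-constant profile is not good. Let $I=(s_1,s_2)$ be the first maximal interval on which $b>0$. Then $s_2<\infty$ by Lemma \ref{lem.return}. On $I$ set
$$
\Pi=\frac{2Z-Nw}{b}.
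$$
By transversality, $\Pi\to-\infty$ at $s_2$, and $\Pi\to+\infty$ at $s_1$ if $\alpha>1$. If $\alpha<1$, then $s_1=-\infty$ and $\Pi\to N+2$ by \eqref{exp}. Define
$$
\mu(w)=\frac{kw}{2}-N,\qquad \mathcal R(w,\Pi)=-Nw+\Pi\big(2-\mu(w)-\Pi\big).
$$
From \eqref{b} we get $\dot b/b=Y\Pi/2+\mu(w)-b$, and two forms of the equation for $\Pi$:
\begin{equation}\label{Pi}
\dot\Pi=\mathcal R\Big(\frac{2Z}{N},\Pi\Big)+b\Pi\Big(2-\frac{\Pi}{N}\Big)
=\frac Y2\mathcal R(w,\Pi)+\frac b2\big(Nw+\mu(w)\Pi\big).
\end{equation}
Let $w_0=2+12/k$. On $[0,w_0)$ put $\gamma(w)=1-w/(w_0-w)$ and $G=2\gamma-\mu$. The function $G$ decreases from $N+2$ to $-\infty$; let $w_1$ be its zero. One checks that
\begin{equation}\label{G}
\mathcal R(w,G(w))-2wG'(w)=(k-2)w\geq0.
\end{equation}

\noindent\textbf{Step 1. At the first zero of $\Pi$ we have $w>w_1$.} While $2Z/N\leq w_1$, consider $\delta=\Pi-G(2Z/N)$. Wherever $0<\Pi<2N$, the first form in \eqref{Pi} and \eqref{G} give $\dot\delta>c(s)\delta$, with
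$$
c=2-\mu(2Z/N)-\Pi-G(2Z/N).
$$
Initially $\delta>0$. This is clear for $\alpha>1$. For $\alpha<1$ it follows from the differential inequality, since $\delta\to0$ and $c\to-(N+2)$ as $s\to-\infty$. As $0\leq G\leq N+2<2N$, the same inequality keeps $\delta$ positive. So $\Pi$ can vanish only when $2Z/N>w_1$, and there $w=2Z/N$.

\medskip

\noindent\textbf{Step 2. We have $w(s_2)\geq w_0$.} For $w_1<w<w_0$ consider the surface
$$
\Pi=\Pi_0:=G(w)+\max\{\mu(w),0\}\,\frac bY.
$$
Where $\mu\geq0$ we have $w\geq2+4/k\geq w_0/2$, so $\gamma\leq0$, and $\Pi_0=2\gamma-2\mu/Y$. Thus $\Pi_0<0$ in all cases. By \eqref{Pi} and \eqref{G}, on the surface
$$
\dot\Pi-\dot\Pi_0=\frac Y2(k-2)w+\frac b2\times
\left\{\begin{array}{ll}Nw+\mu G,&\mu\leq0,\\[3pt]
2w+2\mu(1-\gamma)+\dfrac{4\mu}{Y}\Big(\dfrac bY-\gamma\Big),&\mu\geq0,\end{array}\right.
$$
with one-sided derivatives at $\mu=0$. This is positive. So $\Pi>\Pi_0$ from the first zero of $\Pi$ on, as long as $w<w_0$. Since $w$ increases on $I$ and $\Pi\to-\infty$ at $s_2$, the claim follows.

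\medskip

\noindent\textbf{Step 3. We have $Z(s_2)>k$.} At the beginning of $I$ we have $\dot Y>0$. At a zero of $\dot Y$ in $I$ we have $\ddot Y=-(k+Y)bX$, which is positive for $X<0$. As $X(s_2)>0$, there is a point of $\bar I$ with $X\geq0$ and $\dot Y\geq0$. There $Z\geq k+Y$ by \eqref{syst}.

\medskip

\noindent\textbf{Step 4. End of the proof.} Let $\Gamma=(w-w_0)W+wb$. At $s_2$ we have $2W=-\dot b>0$, so $\Gamma\geq0$. Afterwards, while $0<Y<2$, \eqref{ids} gives
$$
\dot\Gamma=(2+k\omega-2Y)\Gamma+|b|\Big[w(2+k\omega-4Y)+(w-w_0)(2|b|-w)\Big].
$$
Since $\omega>(w-2)/2$, the square bracket exceeds $w(k/2-1)(w-w_0)\geq0$. Hence $\Gamma>0$ and $W>0$. Then $|b|/w$ increases, its derivative being $YW/w$. So, as long as $Y>0$, we have $Y<2$ and $w$ is bounded.

If $Y>0$ forever, then as in \eqref{growth} we get $\frac{d}{ds}\ln(Y\Gamma)\geq Z-w-k-2$. This gives $YW\to\infty$ and $\dot Y\to-\infty$, which is absurd. So a leg with $Y<0$ begins. It lies in the strip, and $V>0$ on its part with $\omega\geq0$. By Lemma \ref{lem.Lambda} it contains a crossing with $Z<k$. This contradicts Step 3.
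\end{proof}

\begin{proof}[Proof of Theorem \ref{th.nonmon}(b)]
Let $k=1$ and $0<\alpha<1$. The orbit starts with $Y>2$ and, by Lemma \ref{lem.return}, enters the strip at some time $s_2$. Let $\mathcal E_+$ and $\mathcal E_-$ be the sets of $\alpha\in(0,1)$ for which it next leaves the strip through $\{Y=2\}$ and through $\{Y=-1\}$, respectively. They are disjoint, and open by transversality.

\medskip

\noindent\textbf{Step 1. $\mathcal E_+$ is not empty.} Linearizing \eqref{mZ} at $\alpha=1$ gives
$$
3\,\partial_\alpha m=1-\frac Z5+\frac{Z^2}{105}-\frac{Z^3}{8505}.
$$
The derivative of this polynomial has the simple zeros $27\pm9\sqrt2$. So for $\alpha$ close to $1$, $b$ changes sign twice while remaining small, and $\alpha\in\mathcal E_+$.

\medskip

\noindent\textbf{Step 2. $\mathcal E_-$ is not empty.} As $\alpha\to0$, $m/\alpha$ tends in $C^1_{loc}$ to the regular solution of $2Zh''+(5-Z)h'=h$ with $h(0)=1/3$. All its Taylor coefficients are positive, so $Zh'/h\to\infty$. Fix a large $Z_0>70$ with $Z_0h'(Z_0)>2h(Z_0)$. For small $\alpha$ we have $b>0$ up to $Z=Z_0$, and there $Y>6$ and $m<2/5$.

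By \eqref{Ym}, $\dot Y\geq2Z/5-28>0$ when $Y=6$, $m\leq2/5$ and $Z\geq Z_0$. Hence $m(s_2)\geq2/5$. In the strip $|\dot m/m|\leq3$, so $m\geq3/8$ during a time $\frac13\ln\frac{16}{15}$ after $s_2$. During that time \eqref{Ym} gives $\dot Y\leq(9-Z)/4$. If $Z_0$ is large enough, $Y$ reaches $-1$, and $\alpha\in\mathcal E_-$.

\medskip

\noindent\textbf{Step 3. End of the proof.} Since $(0,1)$ is connected, some $\alpha$ belongs to neither set. Its orbit stays in the strip after $s_2$, so it contains a positive profile. This profile increases near $\xi=0$, because $m_Z(0)>0$.

After $s_2$, $m$ decreases to a limit $m_\infty$. If $m_\infty\geq1/2$, then \eqref{Ym} forces the orbit out of the strip. If $1/3\leq m_\infty<1/2$, so does \eqref{b}. Hence $m_\infty<1/3$. For large $s$ the function $y=Y-2m/(1-2m)$ is bounded and satisfies $\dot y=(1-2m)Zy+O(1)$. Therefore $y=O(1/Z)$. In particular $\lim Y<2$, so $m$ decays exponentially in $s$, and then so does $Y$. Thus $\ln w$ converges, and $\xi^2U$ has a finite positive limit by \eqref{Uid}.
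\end{proof}

\section*{Extensions and open problems}

\noindent\textbf{1. Non-monotone profiles for $N=3$.} This is the only part of the radial classification left open. The eigenvalues at the constant profile are $1-j(N-2)/N$, $j\geq0$. They include zero exactly for $N=3$ and $N=4$, which are the dimensions of the logarithmically corrected blow up constructed in \cite{NNZ}. Treating $N$ as a real parameter suggests that the profile in Theorem \ref{th.nonmon}(b) lies on a branch which leaves the constant at $N=4$. We expect that it is the only non-monotone profile, but we have not proved this.

\medskip

\noindent\textbf{2. Nonradial questions.} Theorem \ref{th.spec} counts radial unstable directions only. The count in the other spherical harmonics for every $n$, and the existence of nonradial profiles, are not addressed here.

\end{document}
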